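\documentclass[pra,aps,amsmath,amssymb,twocolumn,notitlepage,10pt]{revtex4-1}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\tp}{\mathsf{T}}
\newcommand{\Or}{\mathcal{O}}

\begin{document}

\title{Arbitrary One-Qubit Operations Robust to Any Order:\\
Optimal Time Cost and Simultaneous Error Compensation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the time needed to implement an arbitrary one-qubit gate
whose amplitude error is cancelled to order $n$. In units of the
duration of a $\pi$ pulse, the optimal worst-case time is
$\kappa n+\Or(\log n)$, where $\kappa=1.6876\ldots$ is $8/\pi$ times
the Laplace limit. The established high-order families take at least
$2n$. We give sequences that attain $\kappa$ for every target, and
prove that no control field does better for phase and NOT gates. We
also give, in closed form and for every target, a sequence of at most
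$18n^2+1$ pulses that cancels all terms up to total order $n$ in the
amplitude and off-resonance errors.
\end{abstract}

\maketitle

\section{Introduction}

A driving field never has exactly its intended strength or frequency.
Composite pulses deal with the resulting amplitude and off-resonance
errors by arranging several imperfect rotations so that their errors
cancel. The price is a longer gate, and hence a longer exposure to
decoherence. It is therefore important to know how much time a given
degree of robustness requires.

Ichikawa \textit{et al.}~\cite{Ichikawa14} used planar geometry to make
an arbitrary SU(2) gate robust to first order. For a general target,
their sequence lasts at least as long as ten $\pi$ pulses if only the
amplitude error is treated, and longer than twenty-four if both errors
are.

Higher orders are available for the amplitude error. After the
recursive schemes of Refs.~\cite{Brown04,Alway07}, Low, Yoder and
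Chuang~\cite{Low14} reached order $n$ with $2n$ correcting pulses of
angle $\pi$ or $2\pi$. They obtained solutions for all target angles up
to $n=12$, and for small angles at every $n$, and showed that more than
$n$ such pulses are needed. They later reduced the design of
equal-angle sequences to a choice of polynomials~\cite{Low16}. The
rotation and phase gates of Ref.~\cite{Gevorgyan} also use two $\pi$
pulses per order. For unrestricted controls, minimal times have been
estimated numerically up to $n=3$~\cite{Cao23}.

When both errors are present, the efficient high-order families are
tied to special targets. Diagonal gates can be protected with linearly
many pulses~\cite{Genov17,DAlessandro26,Chernev26}, and NOT gates with
quadratically many, by nesting a nine-pulse
sequence~\cite{Odedra12,Jones13}. Recent results for other targets are
of first order~\cite{Bando26,Hao26}, are obtained separately for each
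sequence length~\cite{Tonchev26}, or protect only a transition
probability~\cite{Tonchev26b}. Concatenated dynamically corrected gates
reach any order, but their length grows exponentially~\cite{KLV10}.

Two questions thus appear to have remained open: what is the smallest
time per order against the amplitude error, and can the quadratic cost
of the doubly robust NOT gate be achieved for every gate? We answer
both. For the worst-case target the smallest time per order is
$1.6876\ldots$ rather than $2$, and every gate can be made doubly robust
in exactly twice the time of the nested NOT gate.

Section~\ref{sec:model} fixes the model. Section~\ref{sec:main} states
the results and gives the constructions and the proof of optimality. In
Sec.~\ref{sec:ex} they are applied to the phase and Hadamard gates and
compared with earlier sequences. Section~\ref{sec:con} summarizes and
lists what is left open. The technical steps are proved in the
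Appendices.

\section{Pulses, Errors and Time Cost}
\label{sec:model}

Let $\sigma_\phi=\cos\phi\,\sigma_x+\sin\phi\,\sigma_y$. A pulse of flip
angle $\theta>0$ and phase $\phi$ ideally implements
$(\theta)_\phi=e^{-i\theta\sigma_\phi/2}$. With an amplitude error
$\epsilon$ and an off-resonance error $f$, common to all pulses, it
becomes
\begin{equation}
(\theta)'_\phi=\exp\Big\{-\frac{i\theta}{2}
\big[(1+\epsilon)\sigma_\phi+f\sigma_z\big]\Big\}.
\end{equation}
These pulses are the only resource. In particular, the rotation
$Z_\chi=e^{-i\chi\sigma_z/2}$ is not assumed to be available.

For a sequence $V=(\theta_N)_{\phi_N}\cdots(\theta_1)_{\phi_1}$ we write
$V'$ for the product of the imperfect pulses. As in
Ref.~\cite{Ichikawa14}, its time cost is
\begin{equation}
T=\frac1\pi\sum_{i=1}^N\theta_i .
\end{equation}
We say that $V$ implements $U\in{\rm SU}(2)$ to order $n\ge1$ in the
amplitude error if $V'=\pm U+\Or(\epsilon^{n+1})$ at $f=0$. It does so
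to order $n$ in both errors if
\begin{equation}
V'=\pm U+\Or(\delta^{n+1}),\qquad \delta=\sqrt{\epsilon^2+f^2},
\end{equation}
which requires the mixed terms to cancel as well. Let $T_n(U)$ be the
infimum of $T$ over all sequences that implement $U$ to order $n$ in the
amplitude error. The time needed for an arbitrary gate is
\begin{equation}
T_n=\sup_{U\in{\rm SU}(2)}T_n(U).
\end{equation}

Two symmetries hold for all $\epsilon$ and $f$:
\begin{equation}
Z_\chi(\theta)'_\phi Z_{-\chi}=(\theta)'_{\phi+\chi},\qquad
[(\theta)'_\phi]^\tp=(\theta)'_{-\phi},
\label{sym}
\end{equation}
where $\tp$ denotes the transpose. Hence the sequence $V^{[\chi]}$,
obtained by adding $\chi$ to every phase, has the propagator
$Z_\chi V'Z_{-\chi}$. The sequence $V^\tp$, obtained by reversing the
order of the pulses and the signs of their phases, has the propagator
$V'^\tp$. Below, $\|\cdot\|$ is the operator norm.

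\section{Arbitrary Rotations Robust to Any Order}
\label{sec:main}

Let $t=1.1996\ldots$ be the positive root of $t\tanh t=1$, and put
\begin{equation}
\rho=\frac{t}{\cosh t}=\sqrt{t^2-1},\qquad
\kappa=\frac{8\rho}{\pi}=1.6876\ldots.
\end{equation}
The number $\rho=0.6627\ldots$ is known as the Laplace limit. The first
result of this section is
\begin{equation}
\kappa(n+1)-\frac14\;\le\;T_n\;\le\;\kappa n+\Or(\log n).
\label{main1}
\end{equation}
The second is that, for every $n$, every $U$ can be implemented to order
$n$ in both errors with
\begin{equation}
T\le18n^2,\qquad N=T+1.
\label{main2}
\end{equation}
Both constructions start from the Euler decomposition
\begin{equation}
U=Z_\gamma(\beta)_\phi ,
\label{euler}
\end{equation}
which covers all of SU(2).

\subsection{Amplitude errors}
\label{sec:amp}

A common phase shift allows us to set $\phi=0$ in Eq.~(\ref{euler}). We
give all pulses the same flip angle $\theta$ and regard $V'$ as a
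function of the actual angle $\vartheta=(1+\epsilon)\theta$.

We use the following form of the polynomial method of
Refs.~\cite{Low16,Haah19}. Let $p_0(\vartheta)$ and $p_x(\vartheta)$ be
real trigonometric polynomials of degree at most $d$, with $p_0$ even,
$p_x$ odd and $p_0^2+p_x^2\le1$. Then there are an odd $p_y$ and an even
$p_z$ such that
\begin{equation}
M(\vartheta)=p_0\openone-i(p_x\sigma_x+p_y\sigma_y+p_z\sigma_z)
\end{equation}
lies in SU(2) and factorizes as
\begin{equation}
M(\vartheta)=M(0)\,(\vartheta)_{\phi_{2d}}\cdots(\vartheta)_{\phi_1}.
\label{fact}
\end{equation}
The common sign of $p_y$ and $p_z$ can be chosen freely.
Appendix~\ref{app:fact} proves this and shows how to find the phases.

Suppose that we have an even $g(\vartheta)$ and an odd $s(\vartheta)$,
real trigonometric polynomials of degree at most $d$, such that
\begin{gather}
g(0)=1,\qquad g\ge0,\qquad |s|\le1-g,\label{gs1}\\
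g=\Or(\epsilon^{2n+2}),\qquad s=1+\Or(\epsilon^{2n+2}).\label{gs2}
\end{gather}
The inequalities are required for all $\vartheta$, and Eq.~(\ref{gs2})
near $\vartheta=\theta$. Set
\begin{equation}
p_0=g\cos\frac\gamma2+(1-g)\cos\frac\beta2,\qquad
p_x=s\sin\frac\beta2 .
\label{pp}
\end{equation}
The planar vector $(p_0,p_x)$ is the sum of two vectors of lengths at
most $g$ and $1-g$, so Eq.~(\ref{fact}) applies. By Eq.~(\ref{gs2}),
\begin{equation}
p_y^2+p_z^2=1-p_0^2-p_x^2=\Or(\epsilon^{2n+2}),
\end{equation}
and therefore $M=(\beta)_0+\Or(\epsilon^{n+1})$. At $\vartheta=0$ we have
$p_0=\cos(\gamma/2)$ and $p_x=p_y=0$, so the free sign can be chosen to
make $M(0)=Z_{-\gamma}$. It follows that
\begin{equation}
V=(\theta)_{\phi_{2d}}\cdots(\theta)_{\phi_1}
\label{vamp}
\end{equation}
satisfies $V'=Z_\gamma M=U+\Or(\epsilon^{n+1})$. Its time cost is
$2d\theta/\pi$, whatever the target.

It remains to satisfy Eqs.~(\ref{gs1}) and (\ref{gs2}) with $d\theta$ as
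small as possible. Define the integers
\begin{equation}
m=2n+1,\quad k=\lceil(t-1)m/2\rceil,\quad \ell=m+2k .
\end{equation}
For an integer $D>\ell/2$, which will fix the number of pulses, put
\begin{equation}
\begin{split}
x&=\big[D(\ell+2)\,(m+k)!\,k!\big]^{1/\ell},\\
E&=\sqrt{D^2-\ell^2/4},\qquad \theta=2\arctan(x/E).
\end{split}
\label{angle}
\end{equation}
We require $x\le E$, that is, $\theta\le\pi/2$. For each $n$ this holds
once $D$ is large enough. Introduce
\begin{equation}
v(\vartheta)=\frac{\cos\theta-\cos\vartheta}{1+\cos\theta},\quad
P(v)=P^{(m,0)}_{D-n-1}(1-2v),
\end{equation}
where $P^{(m,0)}_j$ is the Jacobi polynomial of degree $j$, and let
\begin{equation}
Q(\vartheta)=-v^m\big[(1-v)P(v)^2+\mu\big].
\end{equation}
This is a cosine polynomial of degree $2D$. With the flip angle
(\ref{angle}), there is a constant $\mu$ such that (see
Appendix~\ref{app:jac})
\begin{equation}
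\mu\ge0,\qquad
\int_0^\pi(1-\cos\vartheta)\,Q(\vartheta)\,d\vartheta=0 .
\label{mu}
\end{equation}
The required functions are
\begin{equation}
\begin{split}
g(\vartheta)&=c_1\int_\vartheta^\theta \sin u\;Q(u)\,du,\\
s(\vartheta)&=c_2\int_0^\vartheta(1-\cos u)\,Q(u)\,du,
\end{split}
\label{gs}
\end{equation}
with $c_1$ and $c_2$ fixed by $g(0)=s(\theta)=1$.

Let us verify this. By Eq.~(\ref{mu}), $s$ has no term linear in
$\vartheta$. Thus $g$ and $s$ are trigonometric polynomials of degree
$d=2D+1$ with the right parities. Since $Q$ has a zero of order $2n+1$
at $\theta$, Eq.~(\ref{gs2}) holds.

Because $\mu\ge0$ and $P(v)>0$ for $v\le0$, we have $Q>0$ on
$[0,\theta)$ and $Q\le0$ on $[\theta,\pi]$. Hence $c_1,c_2>0$ and
$g\ge0$. The function $s$ rises from $0$ to $1$ and then falls to
$s(\pi)=0$, so $s\ge0$ on $[0,\pi]$. Finally,
\begin{equation}
\frac{d}{d\vartheta}(1-g-s)
=Q\sin\vartheta\,\Big[c_1-c_2\tan\frac\vartheta2\Big].
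\end{equation}
The bracket is decreasing. It changes sign inside $(0,\theta)$, because
$1-g-s$ vanishes at both ends of that interval. So $1-g-s$ first rises,
then returns to zero at $\theta$, and rises again up to $\pi$. This
gives Eq.~(\ref{gs1}) on $[0,\pi]$, and by parity and periodicity
everywhere.

The sequence (\ref{vamp}) thus has
\begin{equation}
N=4D+2,\qquad T=\frac{2N}{\pi}\arctan\frac xE .
\label{NT}
\end{equation}
For large $n$ and $3n\le D\le n^2$, Stirling's formula gives (see
Appendix~\ref{app:jac})
\begin{equation}
x=\rho n+\Or(\log n).
\label{xas}
\end{equation}
As $\ell=2tn+\Or(1)$, the conditions $D>\ell/2$ and $x\le E$ then hold
throughout this range, and $D/E=1+\Or(n^2/D^2)$. Using
$\arctan y\le y$, we find
\begin{equation}
T\le\kappa n+\Or\big(\log n+n^3/N^2\big).
\label{trade}
\end{equation}
The choice $D=\lceil n^{3/2}\rceil$ proves the upper bound in
Eq.~(\ref{main1}). Any slope above $\kappa$ is reached with only
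$\Or(n)$ pulses. For instance, $D=3n$ gives $N=12n+2$ and
\begin{equation}
\lim_{n\to\infty}\frac Tn
=\frac{24}{\pi}\arctan\frac{\rho}{\sqrt{9-t^2}}<1.81 .
\end{equation}

\subsection{Optimality}
\label{sec:opt}

Now take any sequence of order $n$ in the amplitude error, with
arbitrary flip angles and phases. Set $f=0$, and write $V(\lambda)$ for
$V'$ as an entire function of $\lambda=1+\epsilon$. With $\tau=\pi T/2$,
multiplying the norms of the factors gives
\begin{equation}
\|V(\lambda)\|\le e^{\tau|{\rm Im}\lambda|},\qquad
\Big\|\frac{dV}{d\lambda}\Big\|\le\tau e^{\tau|{\rm Im}\lambda|}.
\label{type}
\end{equation}
Moreover,
\begin{equation}
V(0)=\openone,\qquad V(-\lambda)=\sigma_zV(\lambda)\sigma_z .
\label{mirror}
\end{equation}
A sequence that is flat at $\lambda=1$ is therefore also flat at
$\lambda=-1$, and yet it must pass through the identity in between. This
is what costs time.

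The quantitative statement is the following (see
Appendix~\ref{app:sch}). Let $F$ be entire with
$|F(\lambda)|\le Ke^{\tau|{\rm Im}\lambda|}$. Suppose that it has zeros
of order at least $p$ at $\lambda=1$ and at least $q$ at $\lambda=-1$,
where $p\ge q$. Then
\begin{equation}
|F(\lambda)|\le Ke^{\tau\cosh t-(p+q)t},\qquad 0\le\lambda\le1 .
\label{schwarz}
\end{equation}

Choose the sign of $U$ so that $V(1)=U$, and define
\begin{equation}
h(\lambda)=1-\tfrac12\Tr\big[U^\dagger V(\lambda)\big].
\label{h}
\end{equation}
For real $\lambda$ this equals $\|V(\lambda)-U\|^2/2$, so $h$ has a zero
of order at least $2n+2$ at $\lambda=1$. Also, $h(0)\ge1-|\Tr\,U|/2$.

If $U=\pm Z_\phi\ne\pm\openone$, then $h$ is even by Eq.~(\ref{mirror}).
We apply Eq.~(\ref{schwarz}) at $\lambda=0$ with $F=h$, $K=2$ and
$p=q=2n+2$, and obtain
\begin{equation}
T_n(Z_\phi)\ge\kappa(n+1)
-\frac{2}{\pi\cosh t}\ln\frac{2}{1-|\cos(\phi/2)|}.
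\label{lowz}
\end{equation}
At $\phi=\pi$ the subtracted term is $0.243\ldots<1/4$. This completes
the proof of Eq.~(\ref{main1}).

For any other $U\ne\pm\openone$, take $F=dh/d\lambda$, $K=\tau$ and
$p=2n+1$. Equation~(\ref{mirror}) always allows $q=n$. For a NOT gate,
$U=(\pi)_\phi$, it gives $h(-\lambda)=2-h(\lambda)$ and allows $q=2n+1$.
Integrating Eq.~(\ref{schwarz}) over $[0,1]$ yields
$h(0)\le\tau e^{\tau\cosh t-(p+q)t}$, whence
\begin{equation}
\begin{split}
T_n\big((\pi)_\phi\big)&\ge\kappa n-\Or(\log n),\\
T_n(U)&\ge\tfrac34\kappa n-\Or(\log n)
\end{split}
\label{lowu}
\end{equation}
for fixed $U$. Thus $T_n(U)/n\to\kappa$ for every nontrivial phase gate
and every NOT gate.

Equations~(\ref{type}) and (\ref{mirror}) also hold for a continuously
modulated field, with $\pi T$ its total pulse area. The lower bounds
therefore cannot be evaded by pulse shaping.

\subsection{Nesting against both errors}
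\label{sec:both}

We first recall the nested NOT gate of Refs.~\cite{Odedra12,Jones13}.
With $\zeta=\arccos(-1/4)$, define nine phases by
\begin{equation}
(\xi_1,\dots,\xi_5)=(3\zeta,\,\zeta+\pi,\,\zeta,\,\zeta,\,0),\quad
\xi_{10-l}=-\xi_l .
\label{nine}
\end{equation}
They form a sequence of the ASBO-9 type~\cite{Odedra12}. Put
\begin{equation}
S_0=(\pi)_0,\qquad
S_{\nu+1}=S_\nu^{[\xi_9]}\cdots S_\nu^{[\xi_1]} .
\label{nest}
\end{equation}
The sequence $S_\nu$ consists of $9^\nu$ pulses of angle $\pi$. For
$\delta\le1/15$ its error obeys (see Appendix~\ref{app:not})
\begin{equation}
\eta\equiv\|S'_\nu+i\sigma_x\|\le\tfrac16(15\delta)^{3^\nu}.
\label{eta}
\end{equation}

By induction, $S_\nu^\tp$ and $S_\nu$ are the same sequence, and its
middle pulse is $(\pi)_0$. Cut this pulse into two equal parts, and call
the first half of the sequence $R$. The second half is then $R^\tp$, so
that $S'_\nu=R'^\tp R'$. For the target (\ref{euler}), we interchange
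the two halves and place a full copy between them:
\begin{equation}
V=R^{[\chi_3]}\,S_\nu^{[\chi_2]}\,(R^\tp)^{[\chi_1]},
\label{vboth}
\end{equation}
where
\begin{equation}
\begin{gathered}
\chi_1=\phi-\frac\pi2,\qquad \chi_3=\phi+\gamma-\frac\pi2,\\
\chi_2=\phi+\frac{\pi+\gamma-\beta}{2}.
\end{gathered}
\label{chi}
\end{equation}
The layout of a half, a whole and a half inversion with adjustable
phases is that of the BIR-4 pulse of Garwood and Ke~\cite{Garwood91}.
For $\nu=0$ it is the three-pulse decomposition of Ref.~\cite{Chen23}.
The relation between a phase-antisymmetric rotation and its halves was
used in Ref.~\cite{Luy05}. What we show here is that the full accuracy
of the NOT gate, in both errors, passes to every target.

The half sequence $R$ need not be a robust gate. Nevertheless, it
satisfies two exact identities for all $\epsilon$ and $f$:
\begin{equation}
R'\sigma_yR'^\tp=\sigma_y,\qquad R'(S'_\nu)^{-1}R'^\tp=\openone .
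\label{two}
\end{equation}
The first expresses $\det R'=1$, and the second follows from
$S'_\nu=R'^\tp R'$. Now $(S'_\nu)^{-1}$ is within $\eta$ of $i\sigma_x$,
and
\begin{equation}
(\pi)_{\pi-\beta/2}=i\sigma_x\cos\frac\beta2-i\sigma_y\sin\frac\beta2 .
\end{equation}
Equation~(\ref{two}) therefore gives
\begin{equation}
\big\|R'(\pi)_{\pi-\beta/2}R'^\tp-(\beta)_{\pi/2}\big\|\le\eta .
\label{echo}
\end{equation}

Replacing the middle block of $V'$ by the ideal $(\pi)_{\chi_2}$ changes
$V'$ by at most $\eta$. Since
\begin{equation}
Z_{-\chi_3}(\pi)_{\chi_2}Z_{\chi_1}
=(\pi)_{\chi_2-(\chi_1+\chi_3)/2}=(\pi)_{\pi-\beta/2},
\end{equation}
the result is $Z_{\chi_3}R'(\pi)_{\pi-\beta/2}R'^\tp Z_{-\chi_1}$. By
Eq.~(\ref{echo}), this is within $\eta$ of
$Z_{\chi_3}(\beta)_{\pi/2}Z_{-\chi_1}=U$. We conclude that
\begin{equation}
\|V'-U\|\le2\eta\le\tfrac13(15\delta)^{3^\nu},\qquad \delta\le1/15 .
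\label{err}
\end{equation}

The sequence (\ref{vboth}) thus has order $3^\nu-1$ in both errors, with
\begin{equation}
T=2\cdot9^\nu,\qquad N=2\cdot9^\nu+1 .
\end{equation}
The smallest $\nu$ with $3^\nu\ge n+1$ satisfies $3^\nu\le3n$, which
proves Eq.~(\ref{main2}). When $n+1$ is a power of three, the cost is
$T=2(n+1)^2$.

\section{Examples}
\label{sec:ex}

We now specialize to the two gates treated in Ref.~\cite{Ichikawa14},
and then compare costs. All numbers are evaluations of the formulas
above or are quoted from the literature.

\subsection{Phase gate}

For $U=Z_\phi$, Eq.~(\ref{pp}) reduces to $p_x=0$ and
$p_0=1-[1-\cos(\phi/2)]g$. For $Z_\phi\ne\pm\openone$,
Eqs.~(\ref{trade}) and (\ref{lowz}) give
$T_n(Z_\phi)=\kappa n+\Or(\log n)$.

This cannot be achieved with flip angles that are multiples of $\pi$.
For such a sequence, the even function (\ref{h}) is a nonzero polynomial
of degree at most $T$ in $\cos(\pi\lambda/2)$. Its zero of order $2n+2$
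at $\lambda=1$ then forces $T\ge2n+2$. At large $n$, the sequence
(\ref{vamp}) is therefore more than $15\%$ shorter than any phase gate
made of $\pi$ and $2\pi$ pulses.

The bound (\ref{lowz}) is informative at low order too. For $Z_\pi$ and
$n=1,2,3$ it gives $T\ge3.13$, $4.81$ and $6.50$. The shortest controls
found numerically in Ref.~\cite{Cao23} have $T=3.46$, $5.17$ and $6.91$.
For $Z_{\pi/2}$ the bounds are $2.69$, $4.38$ and $6.07$, against the
reported $3.04$, $4.74$ and $6.48$. None of these reported times can
thus be reduced by as much as half a $\pi$ pulse.

\subsection{Hadamard gate}

Up to a global phase, the Hadamard gate is $Z_\pi(\pi/2)_{3\pi/2}$.
Against amplitude errors alone, Eq.~(\ref{pp}) gives
\begin{equation}
p_0=(1-g)/\sqrt2,\qquad p_x=s/\sqrt2 .
\end{equation}
Against both errors, Eq.~(\ref{chi}) gives
$(\chi_1,\chi_2,\chi_3)=(\pi,\pi/4,0)$ modulo $2\pi$. For $\nu=1$ the
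sequence starts with $(\pi/2)_\pi$ and ends with $(\pi/2)_0$. Between
them are seventeen $\pi$ pulses whose phases, in time order, are
\begin{equation}
\begin{gathered}
\xi_6+\pi,\dots,\xi_9+\pi,\\
\xi_1+\frac\pi4,\dots,\xi_9+\frac\pi4,\quad \xi_1,\dots,\xi_4 .
\end{gathered}
\end{equation}
Its error is $\Or(\delta^3)$, so its infidelity
$1-|\Tr(U^\dagger V')|/2$ is $\Or(\delta^6)$. Any other target is
obtained by changing only the three offsets $\chi_i$.

\subsection{Comparison with earlier sequences}

\begin{table*}[t]
\caption{Order of compensation, number of pulses $N$ and time cost $T$.
AE and ORE stand for the amplitude and off-resonance errors. For general
target angles, the sequences of Ref.~\cite{Low14} were obtained up to
$n=12$. The rows for Eq.~(\ref{vamp}) refer to large $n$.}
\label{tab}
\begin{tabular}{lccccc}
\hline\hline
Sequence & target & order & $N$ & $T$ & robustness\\
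\hline
Ref.~\cite{Ichikawa14} & any & $1$ & $8$ & $\ge10$ & AE\\
Ref.~\cite{Low14} & $(\beta)_\phi$ & $n$ & $2n+1$ & $\ge2n$ & AE\\
Eq.~(\ref{vamp}), $D=3n$ & any & $n$ & $12n+2$ & $<1.81n$ & AE\\
Eq.~(\ref{vamp}), $D=\lceil n^{3/2}\rceil$ & any & $n$ &
$\Or(n^{3/2})$ & $\kappa n+\Or(\log n)$ & AE\\
\hline
Ref.~\cite{Ichikawa14}, nested & any & $1$ & $16$ & $>24$ & AE, ORE\\
Refs.~\cite{Odedra12,Jones13}, nested & NOT & $3^\nu-1$ & $9^\nu$ &
$9^\nu$ & AE, ORE\\
Eq.~(\ref{vboth}), $\nu=1$ & any & $2$ & $19$ & $18$ & AE, ORE\\
Eq.~(\ref{vboth}) & any & $3^\nu-1$ & $2\cdot9^\nu+1$ & $2\cdot9^\nu$ &
AE, ORE\\
\hline\hline
\end{tabular}
\end{table*}

Table~\ref{tab} collects the costs. Against amplitude errors, the time
per order falls from $2$ to $\kappa$, and the target is unrestricted.
The saving comes from using more pulses, each of smaller angle. Against
both errors, Eq.~(\ref{vboth}) with $\nu=1$ gives a general gate second
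order in less time than Ref.~\cite{Ichikawa14} needs for first order.

The main advantage of both constructions is at high order. The
logarithmic term in Eq.~(\ref{trade}) has not been optimized, and at
small $n$ the sequences of Refs.~\cite{Low14,Gevorgyan} are preferable
to Eq.~(\ref{vamp}). Likewise, numerical optimization for one fixed gate
can beat Eq.~(\ref{vboth}) at low order: Ref.~\cite{Cao23} reports
$T=8.83$ for a Hadamard gate of second order in both errors. For
diagonal targets, the sequences of Refs.~\cite{Genov17,Chernev26} are
shorter than Eq.~(\ref{vboth}).

\section{Conclusion}
\label{sec:con}

We have shown that cancelling the amplitude error of an arbitrary
one-qubit gate to order $n$ takes time $\kappa n+\Or(\log n)$, with
$\kappa=8\rho/\pi$. One flip angle and one pair of polynomials serve all
targets, and phase and NOT gates show that the constant cannot be
lowered by any control field. We have also shown that every gate can be
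protected against both errors to order $n$ by $\Or(n^2)$ pulses with
closed-form phases and the explicit error bound (\ref{err}). Neither
construction needs virtual $z$ rotations.

Two problems remain. For a fixed target that is neither a phase gate nor
a NOT gate, we have only placed the optimal slope between $3\kappa/4$
and $\kappa$. For both errors together, our lower bound is linear in $n$
and our upper bound quadratic, and we do not know the true growth rate.

\appendix

\section{Derivation of Formula (\ref{fact})}
\label{app:fact}

The argument follows Refs.~\cite{Low16,Haah19}. The function
$1-p_0^2-p_x^2$ is a nonnegative cosine polynomial of degree at most
$2d$. By the Fej\'er--Riesz theorem (Sec.~1.2 of Ref.~\cite{Szego}), it
equals $|G(e^{i\vartheta})|^2$ for a polynomial $G$ of degree at most
$2d$ with real coefficients. The sign of $G$ is free. Define
\begin{equation}
p_z+ip_y=e^{-id\vartheta}G(e^{i\vartheta}).
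\end{equation}
Then $p_z$ is even, $p_y$ is odd and $M(\vartheta)\in{\rm SU}(2)$. With
$L=2d$, we have
\begin{equation}
M(\vartheta)=\sum_{l=-L}^{L}M_l\,e^{il\vartheta/2},\qquad
M(-\vartheta)=\sigma_zM(\vartheta)\sigma_z ,
\label{form}
\end{equation}
where $l$ runs in steps of two.

We show that one pulse can be split off any unitary function of the form
(\ref{form}) with $L\ge1$. The coefficient of $e^{iL\vartheta}$ in
$MM^\dagger=\openone$ gives $M_LM_{-L}^\dagger=0$. Since
$M_{-L}=\sigma_zM_L\sigma_z$, this means $M_L\sigma_zM_L^\dagger=0$.
Every vector in the range of $M_L^\dagger$ thus has zero expectation
value of $\sigma_z$. This range has dimension at most one, and it lies
in the range of a projector $\Pi=(\openone-\sigma_{\phi_L})/2$ for some
phase $\phi_L$. Using $\sigma_z\Pi\sigma_z=\openone-\Pi$, we obtain
\begin{equation}
M_L(\openone-\Pi)=0,\qquad M_{-L}\Pi=0 .
\end{equation}
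Now
$(\vartheta)_{\phi_L}^{-1}
=e^{-i\vartheta/2}\Pi+e^{i\vartheta/2}(\openone-\Pi)$, so the terms with
$l=\pm(L+1)$ vanish in the product of $M(\vartheta)$ and
$(\vartheta)_{\phi_L}^{-1}$. This product is again unitary and of the
form (\ref{form}), with $L-1$ in place of $L$. After $2d$ steps a
constant matrix is left, and setting $\vartheta=0$ identifies it as
$M(0)$.

\section{Derivation of Formulas (\ref{mu}) and (\ref{xas})}
\label{app:jac}

The integral in Eq.~(\ref{mu}) equals $I-\mu J$, where
\begin{equation}
\begin{split}
I&=-\int_0^\pi(1-\cos\vartheta)\,v^m(1-v)P(v)^2\,d\vartheta,\\
J&=\int_0^\pi(1-\cos\vartheta)\,v^m\,d\vartheta .
\end{split}
\end{equation}
It suffices to show $J>0$ and $I\ge0$, and to take $\mu=I/J$. Since $m$
is odd and $\cos\theta\ge0$, we have
$(\cos\theta-\cos\vartheta)^m\ge-\cos^m\vartheta$. Hence
\begin{equation}
(1+\cos\theta)^mJ\ge\int_0^\pi\cos^{m+1}\vartheta\,d\vartheta>0 .
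\end{equation}

Put $r=\tan^2(\theta/2)=x^2/E^2\le1$. As $\vartheta$ runs over
$[0,\pi]$, the variable $v$ runs over $[-r,1]$, and
\begin{equation}
(1-\cos\vartheta)\,d\vartheta
=(1+\cos\theta)\sqrt{\frac{v+r}{1-v}}\,dv .
\end{equation}
Splitting the range at $v=0$ gives $I=(1+\cos\theta)(I_1-I_2)$, with
\begin{equation}
\begin{split}
I_1&=\int_0^r\sqrt{(r-y)(1+y)}\;y^mP(-y)^2\,dy,\\
I_2&=\int_0^1\sqrt{(v+r)(1-v)}\;v^mP(v)^2\,dv .
\end{split}
\end{equation}

We use the standard norm and series of the Jacobi polynomial of degree
$j=D-n-1$ [Eqs.~(4.3.3) and (4.21.2) of Ref.~\cite{Szego}]:
\begin{gather}
\int_0^1v^mP(v)^2\,dv=\frac1{2j+m+1}=\frac1{2D},\label{norm}\\
P(-y)=\sum_{i=0}^j\frac{(j+m+i)!}{(j-i)!\,(m+i)!\,i!}\,y^i .
\label{series}
\end{gather}
The square root in $I_2$ is at most $(1+r)/2\le1$, so $I_2\le1/(2D)$.

In $I_1$ we keep only the term $i=k$ of Eq.~(\ref{series}). It is
present because $j-k=D-(\ell+1)/2\ge0$. The ratio $(j+m+k)!/(j-k)!$ is a
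product of $\ell$ consecutive integers centered at $D$. Pairing them
symmetrically shows that it is at least $E^\ell$. Using also
$\sqrt{r-y}\ge(r-y)/\sqrt r$ and the definition of $x$, we find
\begin{equation}
\begin{split}
I_1&\ge\Big[\frac{E^\ell}{(m+k)!\,k!}\Big]^2
\frac{r^{\ell+3/2}}{(\ell+1)(\ell+2)}\\
&=D^2\,\frac{\ell+2}{\ell+1}\,\frac{x^3}{E^3}\;\ge\;\frac1D ,
\end{split}
\end{equation}
since $x\ge1$ and $E\le D$. Thus $I_1>I_2$, which proves Eq.~(\ref{mu}).

For Eq.~(\ref{xas}), note that $m+k$, $k$ and $\ell$ differ by $\Or(1)$
from $(t+1)m/2$, $(t-1)m/2$ and $tm$, respectively. Stirling's formula
gives
\begin{equation}
\begin{split}
\ln[(m+k)!\,k!]={}&tm\Big[\ln\frac{m\sqrt{t^2-1}}2-1\Big]\\
&+\frac m2\ln\frac{t+1}{t-1}+\Or(\log m).
\end{split}
\end{equation}
The equation $t\tanh t=1$ is equivalent to $(t+1)/(t-1)=e^{2t}$, so the
right-hand side is $tm\ln(\rho m/2)+\Or(\log m)$. For $D\le n^2$, the
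factor $D(\ell+2)$ in Eq.~(\ref{angle}) adds only $\Or(\log m)$ to this
logarithm. Hence $\ln x=\ln(\rho m/2)+\Or(m^{-1}\log m)$, which is
Eq.~(\ref{xas}).

\section{Derivation of Formula (\ref{schwarz})}
\label{app:sch}

Pairing a maximum-principle bound with Jacobi polynomials that saturate
it is familiar from the theory of incomplete polynomials~\cite{Saff79}.
The version needed here is as follows. For $|w|<1$, define
\begin{equation}
\lambda(w)=\frac{2w\cosh t}{1+w^2},\qquad
\Lambda(w)=\frac{(1-w^2)\cosh t}{1+w^2}.
\end{equation}
With $C=(1-|w|^2)\cosh t/|1+w^2|^2>0$, direct calculation gives
\begin{equation}
{\rm Re}\,\Lambda=C(1+|w|^2),\qquad
{\rm Im}\,\lambda=2C\,{\rm Im}\,w .
\end{equation}
Hence ${\rm Re}\,\Lambda\ge|{\rm Im}\,\lambda|$, and the analytic
function $F(\lambda(w))e^{-\tau\Lambda(w)}$ is bounded by $K$ on the
unit disk. It has zeros of order at least $p$ at $w_1=e^{-t}$ and at
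least $q$ at $-w_1$, because $\lambda(\pm w_1)=\pm1$. We divide by the
corresponding powers of $B_\pm(w)=(w\mp w_1)/(1\mp w_1w)$, which have
modulus one on the unit circle. The maximum principle then gives
\begin{equation}
|F(\lambda(w))|\le Ke^{\tau{\rm Re}\Lambda}\,|B_+|^{p-q}\,|B_+B_-|^q .
\end{equation}
The interval $0\le\lambda\le1$ corresponds to $0\le w\le w_1$. There
$\Lambda\le\cosh t$, $|B_+|\le w_1$ and
\begin{equation}
|B_+B_-|=\frac{w_1^2-w^2}{1-w_1^2w^2}\le w_1^2 ,
\end{equation}
which yields Eq.~(\ref{schwarz}).

\section{Derivation of Formula (\ref{eta})}
\label{app:not}

That nesting triples the leading power of the error is known from
Refs.~\cite{Odedra12,Jones13}. We include a proof with constants. Being
a symmetric element of SU(2), $S'_\nu$ has the form
\begin{equation}
S'_\nu=\Delta+b\sigma_x,\qquad \Delta={\rm diag}(a_\nu,\bar a_\nu),
\end{equation}
with $b$ imaginary and $|a_\nu|^2+|b|^2=1$. Hence
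\begin{equation}
S'_{\nu+1}=(\Delta+b\sigma_{\xi_9})\cdots(\Delta+b\sigma_{\xi_1}).
\end{equation}
We expand this product. The terms with no factor $\Delta$, or with two,
are off-diagonal. Those with exactly one contribute
\begin{equation}
b^8\Big(a_\nu\sum_{l\ {\rm odd}}e^{i\Phi_l}
+\bar a_\nu\sum_{l\ {\rm even}}e^{i\Phi_l}\Big)
\end{equation}
to $a_{\nu+1}$, where
\begin{equation}
\Phi_l=\sum_{i<l}(-1)^{i+1}\xi_i-\sum_{i>l}(-1)^{i+1}\xi_i .
\end{equation}
Equation~(\ref{nine}) gives $\Phi_{10-l}=\Phi_l$ and, modulo $2\pi$,
\begin{equation}
(\Phi_1,\dots,\Phi_5)=(3\zeta,\,5\zeta+\pi,\,5\zeta,\,5\zeta,\,4\zeta).
\end{equation}
The terms with even $l$ cancel in pairs, and those with odd $l$ sum to
$e^{4i\zeta}(1+4\cos\zeta)=0$. In geometric terms, both sets of unit
vectors form closed planar polygons.

We group the remaining terms by the positions of their first three
factors $\Delta$. Within a group, the later factors sum to a unitary
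matrix, so each of the $\binom93=84$ groups has norm at most
$|a_\nu|^3$. Thus $|a_{\nu+1}|\le84|a_\nu|^3$. Since
$|a_0|\le\|(\pi)'_0-(\pi)_0\|\le\pi\delta/2$ and $\sqrt{84}\,\pi/2<15$,
induction gives
\begin{equation}
\sqrt{84}\,|a_\nu|\le(15\delta)^{3^\nu}.
\end{equation}

At $\delta=0$ we have $S'_\nu=-i\sigma_x$ for every $\nu$, because the
alternating sum of the $\xi_l$ vanishes. On the disk $\delta\le1/15$ we
have $|a_\nu|<1$, so by continuity $b=-i\sqrt{1-|a_\nu|^2}$ there.
Therefore
\begin{equation}
\eta^2=|a_\nu|^2+|b+i|^2=2-2\sqrt{1-|a_\nu|^2}\le2|a_\nu|^2 .
\end{equation}
As $\sqrt{2/84}<1/6$, Eq.~(\ref{eta}) follows.

\end{document}
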